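\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=0.9in,right=0.9in]{geometry}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\p{\partial}
\def\PP{\mathbb{P}}
\def\HH{\mathcal{H}}
\def\FF{\mathcal{F}}
\def\BB{\mathcal{B}}
\def\JJ{\mathcal{J}}
\def\eps{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Hyperbolic liquid crystal in a bounded domain]{Global solution of the 2D hyperbolic liquid crystal system in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence for the two dimensional simplified Ericksen--Leslie hyperbolic system in a generic smooth bounded domain, with no-slip and strong anchoring boundary conditions and no damping term in the director equation. The initial velocity is arbitrary, and the director data are a small multiple of an arbitrary nonzero profile. The fluid comes to rest but the director does not: it converges exponentially to a nonzero time-periodic oscillation carried by a single Dirichlet eigenfunction.

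The director waves are neither dispersed nor linearly damped. We show that the viscosity produces a cubic interaction which drains the higher of any two excited modes and feeds the lower one, and that this effect is uniform at high frequency.
\end{abstract}
\maketitle

\section{Introduction}

We study the initial-boundary value problem for the simplified Ericksen--Leslie hyperbolic model of nematic liquid crystals \cite{Er,Le,JL} in a bounded connected domain $\Omega\subset\R^2$ with $C^\infty$ boundary,
\be\label{EL}
\left\{\begin{array}{l}
D_tu+\nabla p=\nu\Delta u-\dv(\nabla d\odot\nabla d),\qquad \dv u=0,\\
D_t^2d-\Delta d=(|\nabla d|^2-|D_td|^2)d,\\
u=0,\quad d=(1,0)\quad\text{on }\p\Omega .
\end{array}\right.
\ee
Here $\nu>0$, $D_t=\p_t+u\cdot\nabla$ and $d\in\mathbb S^1$. As in \cite{HJZ} we write $d=(\cos\phi,\sin\phi)$, so that $D_t^2\phi=\Delta\phi$, and we take $\phi=0$ on $\p\Omega$. Let $\PP$ be the Leray projection, $A$ the Stokes operator, and $\Lambda$ the square root of $-\Delta$ with the Dirichlet condition. For $\Phi=(\phi,w)$ with $w=D_t\phi$, the system becomes
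\be\label{sys}
\left\{\begin{array}{l}
\p_tu+\nu Au=-\PP(u\cdot\nabla u)+\FF(\phi,\phi),\\
\p_t\Phi+u\cdot\nabla\Phi=L\Phi,
\end{array}\right.
\ee
where $L(\phi,w)=(w,-\Lambda^2\phi)$ and
\[
\FF(f,g)=\tfrac12\PP(\Lambda^2f\,\nabla g+\Lambda^2g\,\nabla f)=-\tfrac12\PP\dv(\nabla f\otimes\nabla g+\nabla g\otimes\nabla f).
\]

\subsection{Main difficulty in a bounded domain and previous results}

Jiang--Luo \cite{JL} proved local well-posedness for the general hyperbolic system, and small data global existence when the director equation contains a damping term. For the undamped system, small data global existence in $\R^3$ is due to Cai--Wang \cite{CW} and Huang--Jiang--Luo--Zhao \cite{HJLZ}. In $\R^2$, Huang--Jiang--Zhao \cite{HJZ} obtained almost global solutions, and Wang \cite{Wa} obtained global solutions and scattering. In bounded planar domains, Chechkin--Ratiu--Romanov--Samokhin \cite{CRRS} proved short time existence for a model with director inertia.

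The global results without damping all rest on the dispersion of the director waves. In a bounded domain, the linearized director equation conserves the energy of every mode. The equation for $\phi$ is quasilinear, and the energy method controls data of size $\eps$ only up to a time of order $\eps^{-2}$. We know of no earlier global existence theorem for an open set of data for \eqref{EL}. This paper gives one and determines the asymptotic behavior.

\subsection{Main result of this paper}

Let $e_k$ be an orthonormal basis of real eigenfunctions, $\Lambda e_k=\omega_ke_k$, with $\omega_1\le\omega_2\le\cdots$, and put $\lambda_k=\omega_k^2$. We call $\Omega$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] $\sum_kc_k\omega_k\ne0$ for all integers $c_k$ with $0<\sum_k|c_k|\le4$.
\item[(A2)] There are no index $k$ and line segment in $\Omega$ such that the derivative of $e_k$ normal to the segment vanishes along the whole segment.
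\end{itemize}
A generic smooth simply connected domain is admissible, see Lemma \ref{generic}.

Put $X^\sigma=D(\Lambda^\sigma)$, $V^\sigma=D(A^{\sigma/2})$ and $\HH^\sigma=X^{\sigma+1}\times X^\sigma$, with negative indices defined by duality. The norm $\|\cdot\|_\sigma$ and the inner product $\la\cdot,\cdot\ra_\sigma$ are those of $X^\sigma$, $V^\sigma$ or $\HH^\sigma$, according to whether the argument is a scalar, a velocity or a pair. For $1<s<3/2$,
\[
V^s=\{u\in H^s\cap H^1_0:\dv u=0\},\qquad \HH^s=(H^{s+1}\cap H^1_0)\times(H^s\cap H^1_0),
\]
so no compatibility condition beyond the boundary conditions is imposed. Let $\Pi_k$ be the projection onto $e_k$ in both components, and let
\[
Y_l(\theta)=(\cos\theta\,e_l,\,-\omega_l\sin\theta\,e_l).
\]
Since $e_l\nabla e_l$ is a gradient, $u=0$, $\Phi=aY_l(\omega_lt+\theta)$ is an exact solution. We call it a \emph{standing wave} of index $l$.

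\begin{theorem}\label{main}
Let $\Omega$ be admissible, $1<r<s<3/2$ and $M\ge1$. There is a constant $C=C(\Omega,\nu,r,s,M)$ with the following property. If the initial data satisfy
\be\label{data}
\|u_0\|_s\le M,\qquad \|\Phi_0\|_s\le M\eps,\qquad 0<\eps:=\|\Phi_0\|_0\le1/C,
\ee
then \eqref{sys} has a unique global solution
\[
u\in C([0,\infty);V^s)\cap L^2_{loc}([0,\infty);V^{s+1}),\qquad \Phi\in C([0,\infty);\HH^s),
\]
and $\|\Phi(t)\|_r\le C\eps$ for all $t$. Moreover, there are $l\le C$, $a\in[\eps/C,C\eps]$ and $\theta\in\R$ such that
\be\label{conv}
\sup_{t\ge0}\,e^{\eps^2t/C}\big(\|u(t)\|_r+\|\Phi(t)-aY_l(\omega_lt+\theta)\|_r\big)<\infty.
\ee
\end{theorem}

\begin{theorem}\label{select}
Let $\Omega$, $r$, $s$ be as above.
\begin{itemize}
\item[(i)] If in Theorem \ref{main} we also have $\|u_0\|_s\le M\eps$ and $\|\Pi_1\Phi_0\|_0\ge\eps/M$, then $l=1$.
\item[(ii)] Let $l\ge2$ and let $a>0$ be small enough. There are data arbitrarily close to $(0,aY_l(0))$ in $V^s\times\HH^s$ whose solution is global and converges in $V^r\times\HH^r$ to a standing wave of index less than $l$.
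\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{main} applies to $(u_0,\eps\Phi^0)$ for every $u_0\in V^s$, every $\Phi^0\in\HH^s\setminus\{0\}$ and all small $\eps$. The threshold depends on the ratio $\|\Phi^0\|_s/\|\Phi^0\|_0$ and is obtained by compactness. We do not prove global existence on a whole ball of $\HH^s$.
\end{remark}

\begin{remark}
Some condition on $\Omega$ is needed for \eqref{conv}. In a disc, every radial solution of the linear wave equation solves \eqref{sys} with $u=0$. Exact solutions that generate no flow also occur in the inertial Qian--Sheng model \cite{DZ}.
\end{remark}

\subsection{Null structure in the eigenbasis}

Wang \cite{Wa} found that in $\R^2$ the pressure cancels part of the elastic force, and that the remaining wave-wave forcing can be removed from the velocity equation by a normal form. We use both facts, in the following form. Put $h_{kl}=\PP(e_k\nabla e_l)$. Since $\PP\nabla(e_ke_l)=0$, we have $h_{lk}=-h_{kl}$ and
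\be\label{null}
2\FF(e_k,e_l)=(\lambda_k-\lambda_l)h_{kl},\qquad 2\FF(e_l,\psi)=\PP\big((\Lambda^2-\lambda_l)\psi\,\nabla e_l\big).
\ee
If $\phi^t$ is the first component of $e^{tL}\Phi$, the normal form is
\be\label{nf}
\BB(\Phi)=\int_0^\infty e^{-\nu tA}\FF(\phi^{-t},\phi^{-t})\,dt.
\ee
Thus $t\mapsto\BB(e^{tL}\Phi)$ is the bounded solution on $\R$ of the Stokes equation forced by a free wave.

\subsection{Ideas of proof: damping from the normal form}

Replacing $u$ by $\BB(\Phi)$ gives a cubic wave equation. Its resonant part is a Lotka--Volterra system for the mode energies $E_k=\|\Pi_k\Phi\|_0^2$,
\be\label{LV}
\frac{dE_k}{d\tau}=-E_k\sum_l\gamma_{kl}E_l .
\ee
The vector $h_{kl}$ appears both in the force and in the transport term, and this fixes the signs: for $k>l$,
\[
\gamma_{kl}>0>\gamma_{lk},\qquad \gamma_{kl}+\gamma_{lk}>0 .
\]
Hence all Sobolev norms decrease along \eqref{LV}, and only the lowest excited mode survives.

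Averaging is valid only for times of order $\eps^{-2}$, and it does not control arbitrarily high frequencies. It does bring the solution close to a standing wave. There we work with the full system. A standing wave of amplitude $a$ damps \emph{all} higher modes at a rate at least $ca^2$, and this beats the quasilinear terms. The solution then either converges, or leaves with a definite amount of energy in lower modes. The second case can happen only finitely often.

\subsection{Methods of the proof}

We combine classical averaging, an indefinite Lyapunov functional of Chetaev type, and an observability estimate. The last is proved by contradiction, as in Bardos--Lebeau--Rauch \cite{BLR}, with a defect measure in the spirit of G\'erard \cite{Ge} and Tartar \cite{Ta}. Observability arguments of this kind were used for linear wave-heat systems by Lebeau--Zuazua \cite{LZ} and Duyckaerts \cite{Du}. We need only the defect of the stress tensor in physical space, which lets us treat the boundary and a velocity of limited regularity. Selection of the lowest mode is known for nonlinear Schr\"odinger equations \cite{SW}, where it is caused by radiation to infinity.

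\subsection{Main induction hypothesis}

We prove the following statement by induction on $m$. It is vacuous for $m=0$.

\smallskip
\noindent$(\mathbf H_m)$\quad For all $1<r<s<3/2$ and $M\ge1$ there is $C$ such that the following holds. If $0<\eps\le1/C$ and
\be\label{Hm}
\|u_0\|_s+\|\Phi_0\|_s\le M\eps,\qquad\|\Pi_{\le m}\Phi_0\|_0\ge\eps/M,
\ee
then the solution is global, $\|u(t)\|_r+\|\Phi(t)\|_r\le C\eps$ for all $t$, and \eqref{conv} holds with some $l\le m$, $a\in[\eps/C,C\eps]$ and $\theta$.

\subsection{Outline of this paper}

\begin{itemize}
\item Section \ref{prel} fixes the notation and shows that admissible domains are generic.
\item Section \ref{energy} contains the energy estimates and the local theory.
\item Section \ref{modes} derives and justifies the system \eqref{LV}.
\item Section \ref{near} studies solutions near a standing wave and closes the induction.
\end{itemize}

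\section{Preliminary}\label{prel}

\subsection{Notation}

We write $f\lesssim g$ if $f\le Cg$. Constants may depend on $\Omega$, $\nu$ and the Sobolev indices. The $L^2$ pairing is $\la\cdot,\cdot\ra$, and $\Pi_{\le K}=\sum_{k\le K}\Pi_k$. The group $e^{tL}$ is unitary on each $\HH^\sigma$.

We use the following facts from \cite{Fu,FM,Te}. We have $X^\sigma=H^\sigma$ for $0\le\sigma<1/2$, and $X^\sigma=H^\sigma\cap H^1_0$ for $1\le\sigma<5/2$. We have $V^\sigma\subset H^\sigma$ for $\sigma\ge0$, and $\PP:H^\sigma\to V^\sigma$ is bounded for $0\le\sigma<1/2$. With the Sobolev product rules, these give, for $1<r\le s<3/2$,
\be\label{prodF}
\begin{gathered}
\|\FF(f,g)\|_{s-1}\lesssim\|f\|_{r+1}\|g\|_{s+1}+\|f\|_{s+1}\|g\|_{r+1},\qquad
\|\FF(f,g)\|_{-1}\lesssim\|f\|_1\|\nabla g\|_{L^\infty},\\
\|\PP(u\cdot\nabla u)\|_{s-1}\lesssim\|u\|_r\|u\|_s,
\end{gathered}
\ee
and
\be\label{prodT}
\begin{gathered}
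\|u\cdot\nabla\Phi\|_0\lesssim\|u\|_1\|\Phi\|_r,\qquad\|u\cdot\nabla\Phi\|_{r-1}\lesssim\|u\|_r\|\Phi\|_r,\\
\|u\cdot\nabla\Pi_k\Phi\|_r\lesssim_k\|u\|_{r+1}\|\Phi\|_0,\qquad\|\Pi_k(u\cdot\nabla\Phi)\|_r\lesssim_k\|u\|_0\|\Phi\|_0.
\end{gathered}
\ee
Put $[v]_\sigma(t)=\|v(t)\|_\sigma+\|v\|_{L^2((t-1)_+,t;V^{\sigma+1})}$. The energy estimate for $\p_tv+\nu Av=F$ gives
\be\label{stokes}
[v]_\sigma(t)\lesssim e^{-ct}\|v(0)\|_\sigma+\sup_{[0,t]}\|F\|_{\sigma-1}.
\ee

Each $e_k$ is smooth in $\overline\Omega$ and analytic in $\Omega$. Also, $e_k$ and $\nabla e_k$ cannot both vanish along a smooth arc in $\overline\Omega$. Otherwise, extending $e_k$ by zero on one side of the arc would give a nonzero analytic function vanishing on an open set.

\subsection{Admissible domains}

Let $\mathcal O$ be the Baire space of bounded simply connected $C^\infty$ planar domains, with the $C^\infty$ topology. We use the following case of Privat--Sigalotti \cite[Theorem 4]{PS}. Let $F$ be a polynomial in $n$ variables. Suppose that some topological disc with Lipschitz boundary has simple eigenvalues $\lambda_1,\dots,\lambda_n$ with $F(\lambda_1,\dots,\lambda_n)\ne0$. Then the same holds on a residual subset of $\mathcal O$.

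\begin{lemma}\label{generic}
Condition (A2) holds if $\Omega$ has no axis of symmetry and $\p\Omega$ contains no analytic arc. The admissible domains form a residual subset of $\mathcal O$.
\end{lemma}
\begin{proof}
Suppose that (A2) fails for $e=e_k$, and let $\mathcal R$ be the reflection in the line of the segment. The functions $e$ and $e\circ\mathcal R$ solve the same equation and have the same Cauchy data on the segment. They therefore agree on the component $U$ of $\Omega\cap\mathcal R\Omega$ that contains it. If $U=\Omega$, then $\Omega$ is symmetric. If not, some $x\in\p U$ lies in $\Omega$, and then $x\in\mathcal R\p\Omega$. Near $x$ the set $U$ coincides with $\mathcal R\Omega$, so $e$ vanishes on an arc of $\mathcal R\p\Omega$ inside $\Omega$. On a subarc $\nabla e\ne0$, and that subarc is analytic.

The symmetric domains form a closed nowhere dense set. For each integer $N$, the same is true of the domains whose curvature $\kappa$ satisfies $|\kappa^{(j)}|\le N^{j+1}j!$ for all $j$ at some boundary point, since a rapidly oscillating perturbation violates these bounds everywhere. Thus (A2) is generic.

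For (A1), fix $c\in\Z^n\setminus\{0\}$. The product of $\pm c_1\sqrt{\lambda_1}\pm\dots\pm c_n\sqrt{\lambda_n}$ over all signs is a polynomial $F$ in $\lambda_1,\dots,\lambda_n$. For large $b$, the first $n$ eigenvalues of the rectangle $(0,\pi)\times(0,\pi/\sqrt b)$ are $b+k^2$, and they are simple. The functions $b\mapsto\sqrt{b+k^2}$ have distinct branch points and so are linearly independent. Hence $F\ne0$ for some large $b$. Apply \cite{PS} and intersect over all $c$.
\end{proof}

From now on $\Omega$ is admissible.

\begin{lemma}\label{hkl}
If $k\ne l$, then $h_{kl}\ne0$.
\end{lemma}
\begin{proof}
If $h_{kl}=0$, then $\nabla e_k\wedge\nabla e_l=0$. Near a point where $\nabla e_l\ne0$ we get $e_k=F(e_l)$, and
\[
F''(e_l)|\nabla e_l|^2=\lambda_le_lF'(e_l)-\lambda_kF(e_l).
\]
If $F$ is affine, analyticity and the boundary condition make $e_k$ a multiple of $e_l$, which is false. Otherwise $|\nabla e_l|^2$ is a function of $e_l$ on an open set. There $(\nabla^2e_l)\nabla e_l$ is parallel to $\nabla e_l$, so the gradient lines of $e_l$ are straight. This contradicts (A2).
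\end{proof}

\section{Energy estimate of the wave part and the velocity part}\label{energy}

In this section $1<r\le s<3/2$.

\subsection{Energy estimate of the wave part}

\begin{lemma}\label{comm}
We have $\|[\Lambda^s,u\cdot\nabla]\Phi\|_0\lesssim\|u\|_{r+1}\|\Phi\|_s+\|u\|_{s+1}\|\Phi\|_r$.
\end{lemma}
\begin{proof}
By density we may take $\Phi$ to be a finite sum of modes. Since $u$ is divergence free and vanishes on $\p\Omega$,
\[
\mathcal Sf:=[\Lambda^2,u\cdot\nabla]f=-\dv(S\nabla f),\qquad S=\nabla u+\nabla u^T.
\]
Interpolating between $b=0$ and $b=1$ gives
\be\label{S}
\|\mathcal Sf\|_{b-1}\lesssim\|u\|_{r+1}\|f\|_{b+1},\qquad0\le b\le1.
\ee
Write $[\Lambda^s,u\cdot\nabla]=\Lambda^{s-2}\mathcal S+[\Lambda^{s-2},u\cdot\nabla]\Lambda^2$. For the first term, apply \eqref{S} with $b=s-1$ to $w$. For $\phi$ use
\[
\|\mathcal S\phi\|_{s-1}\lesssim\|S\nabla\phi\|_{H^s}\lesssim\|u\|_{r+1}\|\phi\|_{s+1}+\|u\|_{s+1}\|\phi\|_{r+1}.
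\]
For the second term, let $R_t=(t+\Lambda^2)^{-1}$. Then
\[
[\Lambda^{s-2},u\cdot\nabla]=-c_s\int_0^\infty t^{s/2-1}R_t\mathcal SR_t\,dt .
\]
The spectral theorem gives
\[
\int_0^\infty\|R_tg\|_{1+b}^2\,dt=\|g\|_b^2,\qquad\int_0^\infty t^{s-2}\|R_th\|_{1-b}^2\,dt=C\|h\|_{s-2-b}^2 .
\]
By \eqref{S} and the Cauchy--Schwarz inequality, $[\Lambda^{s-2},u\cdot\nabla]$ maps $X^b$ to $X^{b+2-s}$ with norm $\lesssim\|u\|_{r+1}$. The choice $b=s-1$ gives $X^{s-1}\to X^1$. The choice $b=0$ and the symmetry of the commutator give $X^{s-2}\to X^0$. These are the two bounds required.
\end{proof}

For a given $u\in L^2(0,T;V^{s+1})$, consider the linear equation
\be\label{lin}
\p_t\Psi+u\cdot\nabla\Psi=L\Psi+R.
\ee

\begin{lemma}\label{linen}
(i) Let $\Psi\in L^\infty\HH^0$ solve \eqref{lin} with $R\in L^1\HH^0$. Then $\Psi$ is the limit in $C\HH^0$ of solutions in $L^\infty\HH^2\cap W^{1,1}\HH^1$ whose sources tend to $R$ in $L^1\HH^0$, and
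\be\label{en0}
\Big|\frac12\frac d{dt}\|\Psi\|_0^2-\la R,\Psi\ra_0\Big|\lesssim\|u\|_{r+1}\|\Psi\|_0^2.
\ee
(ii) If $\Psi\in L^\infty\HH^s$ and $R\in L^1\HH^s$, then $\Psi\in C\HH^s$ and
\be\label{ens}
\Big|\frac12\frac d{dt}\|\Psi\|_s^2-\la R,\Psi\ra_s\Big|\lesssim\big(\|u\|_{r+1}\|\Psi\|_s+\|u\|_{s+1}\|\Psi\|_r\big)\|\Psi\|_s.
\ee
\end{lemma}
\begin{proof}
For regular solutions, \eqref{en0} follows from $\la u\cdot\nabla f,f\ra_0=0$ and $2\la u\cdot\nabla f,f\ra_1=\int S\nabla f\cdot\nabla f$. Let $J_\delta=(1+\delta\Lambda^2)^{-1}$. By \eqref{S}, the operator $[J_\delta,u\cdot\nabla]=-\delta J_\delta\mathcal SJ_\delta$ has norm $\lesssim\|u\|_{r+1}$ on $X^0$ and on $X^1$. It tends to zero on each $e_k$, hence strongly. So the source in the equation for $J_\delta\Psi$ tends to $R$ in $L^1\HH^0$. Applying \eqref{en0} to differences shows that $J_\delta\Psi$ converges in $C\HH^0$. This proves (i). For (ii), apply (i) to $\Lambda^s\Psi$, whose source is $\Lambda^sR-[\Lambda^s,u\cdot\nabla]\Psi$.
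\end{proof}

\subsection{Local theory and energy estimate of the velocity}

\begin{lemma}\label{lwp}
For data in $V^s\times\HH^s$, the system \eqref{sys} has a unique maximal solution with $u\in CV^s\cap L^2_{loc}V^{s+1}$ and $\Phi\in C\HH^s$. It continues as long as $Z=\|u\|_s^2+\|\Phi\|_s^2$ stays bounded, and
\be\label{tame}
Z'+\tfrac\nu4\|u\|_{s+1}^2\lesssim Z^2,\qquad Z'\lesssim\big(\|u\|_{r+1}+\|u\|_r^2+\|\Phi\|_r^2\big)Z.
\ee
In particular, the maximal time of existence is the same at the levels $r$ and $s$.
\end{lemma}
\begin{proof}
By \eqref{prodF},
\be\label{us}
\frac d{dt}\|u\|_s^2+\nu\|u\|_{s+1}^2\lesssim\|u\|_r^2\|u\|_s^2+\|\Phi\|_r^2\|\Phi\|_s^2 .
\ee
Adding \eqref{ens} and using Young's inequality gives the second bound in \eqref{tame}. Doing the same with $r=s$ gives the first. The bounds also hold for the Galerkin approximations in the eigenbases of $A$ and $\Lambda$. The Aubin--Lions lemma then gives a solution on an interval that depends only on $Z(0)$. Continuity in time follows from Lemma \ref{linen} and from $\p_tu\in L^2V^{s-1}$.

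Let $(\dot u,\dot\Phi)$ be the difference of two solutions $(u_1,\Phi_1)$ and $(u_2,\Phi_2)$. By \eqref{en0}, \eqref{prodF} and \eqref{prodT},
\[
\frac d{dt}\big(\|\dot u\|_0^2+\|\dot\Phi\|_0^2\big)\lesssim\sum_{i=1,2}\big(\|u_i\|_{r+1}+\|\Phi_i\|_r^2\big)\big(\|\dot u\|_0^2+\|\dot\Phi\|_0^2\big),
\]
after $\|\dot u\|_1$ is absorbed by the viscosity. This proves uniqueness.
\end{proof}

\begin{lemma}\label{NS}
If $\|u_0\|_s\le M$ and $\|\Phi\|_s\le\kappa\le1$ on $[0,T]$, then on this interval
\[
[u]_s(t)\le C_M\big(e^{-ct}\|u_0\|_s+\kappa^2\big).
\]
\end{lemma}
\begin{proof}
The $L^2$ energy estimate gives this bound for $[u]_0$. In two dimensions,
\[
\frac d{dt}\|u\|_1^2+\nu\|u\|_2^2\lesssim\big(\|u\|_0^2\|u\|_1^2\big)\|u\|_1^2+\kappa^4 .
\]
The coefficient in parentheses has integral at most $C_M$ on unit intervals. Gronwall's inequality for $t\le1$, and its uniform version for $t\ge1$, give the bound for $[u]_1$. Repeat the argument with \eqref{us}, using $\|u\|_r\lesssim\|u\|_2$.
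\end{proof}

\section{The estimate of the mode energies}\label{modes}

In this section $1<r<s<3/2$.

\subsection{The resonant system}

For $k\ne l$ put
\[
\rho^\pm_{kl}=\Big\la\frac{\nu A}{\nu^2A^2+(\omega_k\pm\omega_l)^2}h_{kl},h_{kl}\Big\ra,\qquad
\gamma_{kl}=\frac{\omega_k(\lambda_k-\lambda_l)}{4\lambda_k\lambda_l}\big[(\omega_k+\omega_l)\rho^-_{kl}+(\omega_k-\omega_l)\rho^+_{kl}\big],
\]
and put $\gamma_{kk}=0$. Lemma \ref{hkl} gives $\rho^-_{kl}\ge\rho^+_{kl}>0$, so the bracket is at least $2\omega_k\rho^+_{kl}$. Hence, for $k>l$,
\be\label{signs}
\gamma_{kl}>0>\gamma_{lk},\qquad\gamma_{kl}+\gamma_{lk}=\frac{(\lambda_k-\lambda_l)^2}{4\lambda_k\lambda_l}(\rho^-_{kl}+\rho^+_{kl})>0.
\ee
We also have $\rho_{kl}^\pm\lesssim\|h_{kl}\|_{-1}^2$ and $\|h_{kl}\|_{-1}\lesssim\|\nabla e_l\|_{L^\infty}\lesssim\omega_l^{5/2}$. By \eqref{null} and \eqref{prodF}, $|\lambda_k-\lambda_l|\|h_{kl}\|_{-1}\lesssim\omega_k\omega_l^{5/2}$. Therefore, for $k>l$,
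\be\label{gam}
|\gamma_{kl}|+|\gamma_{lk}|\lesssim\omega_k\omega_l^3\le\lambda_k\lambda_l.
\ee

Along a solution, $\dot E_k=-2\la u\cdot\nabla\Phi,\Pi_k\Phi\ra_0$. We define
\[
Q_k(\Phi)=-2\la\BB(\Phi)\cdot\nabla\Phi,\Pi_k\Phi\ra_0.
\]

\begin{lemma}\label{mean}
Uniformly for $\Phi$ in bounded subsets of $\HH^r$,
\[
\lim_{T\to\infty}\frac1T\int_0^TQ_k(e^{tL}\Phi)\,dt=-E_k\sum_l\gamma_{kl}E_l,\qquad E_l=\|\Pi_l\Phi\|_0^2.
\]
\end{lemma}
\begin{proof}
By \eqref{prodF} and $\|e^{-\nu tA}\|_{V^{-1}\to V^0}\lesssim t^{-1/2}e^{-ct}$,
\[
\|\BB(\Phi)-\BB(\Phi')\|_0\lesssim(\|\Phi\|_r+\|\Phi'\|_r)\|\Phi-\Phi'\|_0 .
\]
So $Q_k$ is Lipschitz for the $\HH^0$ norm on bounded subsets of $\HH^r$. In view of \eqref{gam}, it suffices to treat $\Phi=\Pi_{\le K}\Phi$ with $K$ fixed.

Write $e^{tL}\Phi=\sum_ka_kY_k(\theta_k)$ with $\dot\theta_k=\omega_k$, so that $E_k=\lambda_ka_k^2$. By \eqref{null},
\[
\BB(e^{tL}\Phi)=\sum_{i<j}\sum_\pm\frac{(\lambda_i-\lambda_j)a_ia_j}2\,\mathrm{Re}\Big[e^{\sqrt{-1}(\theta_i\pm\theta_j)}\big(\nu A+\sqrt{-1}(\omega_i\pm\omega_j)\big)^{-1}h_{ij}\Big].
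\]
Since $\la v\cdot\nabla e_l,e_k\ra=\la v,h_{kl}\ra$,
\[
Q_k(e^{tL}\Phi)=-\sum_{l\ne k}\omega_ka_ka_l\la\BB,h_{kl}\ra\big[(\omega_k+\omega_l)\cos(\theta_k-\theta_l)+(\omega_k-\omega_l)\cos(\theta_k+\theta_l)\big].
\]
By (A1), a product has frequency zero only when the two pairs of indices and the two signs agree. The mean of $\la\BB,h_{kl}\ra\cos(\theta_k\pm\theta_l)$ is therefore $\frac14(\lambda_k-\lambda_l)a_ka_l\rho^\pm_{kl}$. This gives the formula, with an error $O_K(1/T)$.
\end{proof}

\begin{lemma}\label{LVlem}
Let $E_k\ge0$ solve \eqref{LV} on an interval starting at $0$, with $\sum_k\lambda_k^sE_k$ locally bounded. Then $\sum_k\lambda_k^\sigma E_k$ is nonincreasing for $0\le\sigma\le s$. Suppose that the interval is $[0,\infty)$, and let $l$ be the least index with $E_l(0)>0$. Then $E_l$ is nondecreasing and $\sum_{k\ne l}\lambda_k^rE_k\to0$.
\end{lemma}
\begin{proof}
By \eqref{gam} the following sums converge absolutely, and by \eqref{signs},
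\[
\frac d{d\tau}\sum_{k\ge m}E_k=-\sum_{k>j\ge m}(\gamma_{kj}+\gamma_{jk})E_kE_j-\sum_{k\ge m>j}\gamma_{kj}E_kE_j\le0.
\]
Summation by parts in $m$ gives the first claim. The modes below $l$ remain zero, so $\frac d{d\tau}\log E_l=\sum_{k>l}|\gamma_{lk}|E_k$. Since $E_l$ is bounded, each $E_k$ with $k>l$ is integrable on $[0,\infty)$. It is also Lipschitz, so it tends to zero. The bound on $\sum_k\lambda_k^sE_k$ controls the tail of the series.
\end{proof}

\subsection{Approach to a standing wave}

\begin{lemma}\label{approach}
Let $(u_n,\Phi_n)$ be solutions whose data satisfy \eqref{Hm} with $\eps=\eps_n\to0$ and with fixed $m$, $M$. After passing to a subsequence, there are $l\le m$ and $b>0$ with the following property. For each $\delta>0$ there is $\tau$ such that, for large $n$, the solution exists up to $t_n=\tau\eps_n^{-2}$, satisfies $\|u_n\|_r+\|\Phi_n\|_r\le C_M\eps_n$ on $[0,t_n]$, and
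\[
\|\Pi_l\Phi_n(t_n)\|_0\ge b\eps_n,\qquad\|u_n(t_n)\|_r+\|(1-\Pi_l)\Phi_n(t_n)\|_r\le\delta\eps_n.
\]
\end{lemma}
\begin{proof}
We drop the index $n$ where possible. Choose $M_1\lesssim M$ with $\|\Phi(0)\|_r\le M_1\eps$. Fix $\tau_*\in\mathbb N$. Let $\tau_n\le\tau_*$ be maximal such that $\|\Phi\|_r\le2M_1\eps$ on $[0,\tau_n\eps^{-2}]$. On this interval, Lemma \ref{NS} and then \eqref{tame} give
\be\label{boot}
[u]_r(t)\le C_M(\eps e^{-ct}+\eps^2),\qquad\|u\|_s+\|\Phi\|_s\le C_{M,\tau_*}\eps .
\ee
In particular the solution exists there.

Put $E_k^n(\tau)=\eps^{-2}\|\Pi_k\Phi(\tau\eps^{-2})\|_0^2$ for $\tau\le\tau_n$, and extend it as a constant after $\tau_n$. By \eqref{prodT} and \eqref{boot},
\[
|E_k^n(\tau)-E^n_k(\tau')|\lesssim_k|\tau-\tau'|+\eps.
\]
Along a subsequence, $\tau_n\to\tau_\infty$, and each $E^n_k$ converges uniformly to a Lipschitz function $E^\infty_k$. By the $\HH^s$ bound, $\sum_k\lambda_k^r|E_k^n-E_k^\infty|\to0$ uniformly.

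Fix $T\ge1$ and consider a window $[t_0,t_0+T]\subset[\eps^{-1},\tau_n\eps^{-2}]$. There $\|u\|_r\lesssim\eps^2$. For $0\le t\le T$, the bounds \eqref{prodT}, \eqref{prodF} and \eqref{stokes} give
\[
\|\Phi(t_0+t)-e^{tL}\Phi(t_0)\|_0\lesssim T\eps^3,\qquad\|u(t_0+t)-\BB(e^{tL}\Phi(t_0))\|_0\lesssim\eps^2e^{-ct}+T\eps^4.
\]
Hence
\[
E_k(t_0+T)-E_k(t_0)=\int_0^TQ_k(e^{tL}\Phi(t_0))\,dt+O_k(\eps^4+T^2\eps^6).
\]
Sum over consecutive windows, let $n\to\infty$, and then let $T\to\infty$. By Lemma \ref{mean}, $E^\infty$ solves \eqref{LV} on $[0,\tau_\infty]$.

Lemma \ref{LVlem} now gives $\sum_k\lambda_k^rE_k^\infty\le M_1^2$. So the bootstrap bound is strict for large $n$, and $\tau_n=\tau_*$. A diagonal argument in $\tau_*$ yields a solution of \eqref{LV} on $[0,\infty)$ with $\sum_{k\le m}E^\infty_k(0)\ge M^{-2}$. The conclusion follows from the second part of Lemma \ref{LVlem} and \eqref{boot}, with $b=\frac12E_l^\infty(0)^{1/2}$.
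\end{proof}

\section{The estimate near a standing wave}\label{near}

Fix $l$ and $1<r<3/2$. Constants may now depend on $l$. We omit the index in $e_l,\omega_l,\lambda_l,Y_l$, and we write $\Psi=(\psi,z)$ and $\theta_t=\theta+\omega t$.

\subsection{The linearized normal form}

Let $Gv=v\cdot\nabla e$. It maps $V^\sigma$ to $X^\sigma$ for $0\le\sigma<5/2$. Its adjoint $G^*g=\PP(g\nabla e)$ maps $X^\sigma$ to $V^\sigma$ for $-5/2<\sigma<1/2$. By \eqref{null},
\[
\mathcal C\Psi:=2\FF(e,\psi)=G^*(\Lambda^2-\lambda)\psi,
\]
so $\mathcal C$ maps $\HH^\sigma$ to $V^{\sigma-1}$ for $-1\le\sigma<3/2$. Put
\[
W(\theta)=\int_0^\infty e^{-\nu tA}\cos(\theta-\omega t)\,\mathcal Ce^{-tL}\,dt .
\]
Then $\BB(aY(\theta)+\Psi)=aW(\theta)\Psi+\BB(\Psi)$. For $\sigma$ in the same range, $W$ and $W'$ map $\HH^\sigma$ to $V^{\sigma+1/2}$. Integrating the $t$-derivative of the integrand gives
\be\label{W}
\nu AW+\omega W'+WL=\cos\theta\;\mathcal C .
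\ee
Solving for $W$ in the first term, we obtain
\be\label{Wmain}
\big\|W(\theta)\Psi-\nu^{-1}\cos\theta\,A^{-1}G^*\Lambda^2\psi\big\|_{r+1}\lesssim\|\Psi\|_{r-1/2}.
\ee
In particular $W(\theta):\HH^r\to V^{r+1}$ is bounded. Hence
\[
B(\theta)\Psi:=(W(\theta)\Psi)\cdot\nabla Y(\theta)
\]
is a trigonometric polynomial in $\theta$ whose coefficients are bounded operators on $\HH^r$.

Let $\JJ=\Pi_{>l}-\Pi_{<l}$, and let $\Psi$ be a finite sum of modes other than $l$. For $k\neq l$, the coefficient of $a^2$ in $Q_k(aY(\theta)+\Psi)$ is $-2\la B(\theta)\Psi,\Pi_k\Psi\ra_0$. Lemma \ref{mean} and \eqref{signs} therefore give
\be\label{Bmean}
\lim_{T\to\infty}\frac1T\int_0^T\la B(\theta_t)e^{tL}\Psi,\JJ e^{tL}\Psi\ra_r\,dt=\frac\lambda2\sum_k|\gamma_{kl}|\,\|\Pi_k\Psi\|_r^2 .
\ee
The convergence is uniform in $\theta$ and on bounded sets of any fixed finite number of modes.

\subsection{The damping estimate}

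\begin{lemma}\label{high}
There are $K>l$, $c_1>0$ and $C$ with the following property. Let $\|u\|_{L^2(0,1;V^{r+1})}\le c_1$, and let $\Psi\in C([0,1];\HH^r)$ solve \eqref{lin} with $\Pi_{\le K}\Psi\equiv0$. Then, for all $\theta$,
\[
\int_0^1\la B(\theta_t)\Psi,\Psi\ra_r\,dt\ge c_1\|\Psi(0)\|_r^2-C\|R\|_{L^2\HH^r}^2.
\]
\end{lemma}
\begin{proof}
Suppose that the claim fails with $K=C=1/c_1=n$ for all large $n$. Normalize so that $\|\Psi_n(0)\|_r^2+\|R_n\|_{L^2\HH^r}^2=1$. The left side is bounded, so $R_n\to0$ in $L^2\HH^r$. Also $u_n\to0$ in $L^2V^{r+1}$. By \eqref{ens}, $\|\Psi_n(t)\|_r\to1$ uniformly in $t$, and all weaker norms tend to zero. We have
\be\label{contra}
\limsup_n\int_0^1\la B(\theta^n+\omega t)\Psi_n,\Psi_n\ra_r\,dt\le0.
\ee
Put $(f_n,g_n)=\Lambda^r\Psi_n$. By Lemma \ref{comm}, this pair solves \eqref{lin} with a source that tends to zero in $L^1\HH^0$. Moreover $f_n\to0$ in $L^\infty L^2$.

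\medskip
\noindent\textbf{Step 1.}\quad We show that $G^*\Lambda^2f_n\to0$ in $L^2V^{-1}$.

The operator $N=\Lambda GA^{-1}G^*\Lambda$ is bounded on $X^0$ and on $X^r$, and $\la Np,p\ra=\|G^*\Lambda p\|_{-1}^2$. Let $p_n=\Lambda f_n$. The second component of $B$ contributes at most $C\|\Psi\|_r\|z\|_{r-1}$ to $\la B\Psi,\Psi\ra_r$. So by \eqref{Wmain},
\be\label{princ}
\la B(\theta)\Psi_n,\Psi_n\ra_r=\nu^{-1}\cos^2\theta\,\la\Lambda^rN\Lambda^{-r}p_n,p_n\ra+o(1)
\ee
uniformly in $t$ and $\theta$.

Let $\chi\in C_c^\infty(0,1)$, $\chi_n=\chi(t)\cos(\theta^n+\omega t)$ and $y_n=\chi_n(p_n+ig_n)$. By \eqref{lin} and the second bound in \eqref{prodT},
\[
\Lambda^{-1}\p_ty_n+iy_n\to0\quad\text{in }L^2(\R\times\Omega).
\]
Take the Fourier transform in $t$, with dual variable $\tau$. For $0<\delta<1/2$, let $P_\tau$ be the spectral projection on $\big||\tau|\Lambda^{-1}-1\big|\le\delta$. Since $\chi_np_n=\mathrm{Re}\,y_n$, we get $(1-P_\tau)\widehat{\chi_np_n}\to0$ in $L^2$. For $y$ in the range of $P_\tau$,
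\[
\la\Lambda^rN\Lambda^{-r}y,y\ra=\big\la N(|\tau|/\Lambda)^ry,(\Lambda/|\tau|)^ry\big\ra=\la Ny,y\ra+O(\delta)\|y\|_0^2.
\]
Letting $n\to\infty$ and then $\delta\to0$, Plancherel's theorem gives
\[
\int\chi_n^2\big\la(\Lambda^rN\Lambda^{-r}-N)p_n,p_n\big\ra\,dt\to0.
\]
The integrands are bounded, so we may let $\chi$ increase to $1$. By \eqref{contra} and \eqref{princ},
\[
\int_0^1\cos^2(\theta^n+\omega t)\la Np_n,p_n\ra\,dt\to0 .
\]
The cosine is small only on sets of uniformly small measure, and the claim follows.

\medskip
\noindent\textbf{Step 2.}\quad The defect measure.

Fix a nonzero $\chi_0\in C_c^\infty(0,1)$ and put $\chi=\chi_0^2$. Along a subsequence, $\int\chi\,\p_if_n\p_jf_n\,dt$ converges weakly to a nonnegative symmetric matrix of measures $\mu_{ij}$ on $\overline\Omega$. Testing the equation for $g_n$ with $\chi\zeta f_n$ gives
\be\label{equi}
\iint\chi\zeta\,(g_n^2-|\nabla f_n|^2)\to0,\qquad\zeta\in C^\infty(\overline\Omega).
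\ee
Thus $\tr\mu(\overline\Omega)=\frac12\int\chi>0$. We shall prove that $\mu=0$.

Let $Z$ be a smooth vector field on $\overline\Omega$ that is tangent to $\p\Omega$. Then
\[
\frac d{dt}\int g_n\,Z\cdot\nabla f_n=-\int\p_iZ_j\,\p_if_n\p_jf_n+\frac12\int\dv Z\,(|\nabla f_n|^2-g_n^2)+o_{L^1_t}(1).
\]
Indeed, for regular solutions the boundary terms vanish, because $Z$ is tangent and $f_n=0$ on $\p\Omega$. The remainder consists of the source terms and $\int g_n[u_n\cdot\nabla,Z\cdot\nabla]f_n$. Lemma \ref{linen}(i) extends the identity to our solutions. Multiply by $\chi$, and use \eqref{equi} and $|\chi'|\lesssim|\chi_0|$. We find
\be\label{var}
\Big|\int\p_iZ_j\,d\mu_{ij}\Big|^2\le C\int Z_iZ_j\,d\mu_{ij},
\ee
with $C$ independent of $Z$.

Next, let $q_n$ be the mean-zero pressure in the stationary Stokes problem with right side $\Delta f_n\nabla e$. It is bounded in $L^2L^2$, and Step 1 says that
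\be\label{press}
\Delta f_n\nabla e-\nabla q_n\to0\quad\text{in }L^2H^{-1}.
\ee
Taking the curl gives $\Delta(\nabla^\perp e\cdot\nabla f_n)\to0$ in $L^2H^{-2}$. We also have $\nabla^\perp e\cdot\nabla f_n\to0$ in $L^2H^{-1}$. By interior elliptic regularity, $\nabla^\perp e\cdot\nabla f_n\to0$ in $L^2L^2_{loc}$. Hence
\be\label{int}
\mu\nabla^\perp e=0\quad\text{in }\Omega.
\ee
Testing \eqref{press} with $\chi f_n\nabla e$, which vanishes on $\p\Omega$, gives
\be\label{bdy}
\int|\nabla e|^2\,d\tr\mu\le C\Big(\int\p_ie\,\p_je\,d\mu_{ij}\Big)^{1/2}.
\ee

\medskip
\noindent\textbf{Step 3.}\quad The measure vanishes in $\Omega$.

Let $\Sigma$ be the support of $\mu$, and let $O\subset\Omega$ be open. If a smooth function $h$ vanishes on $\Sigma\cap O$, take $Z=\zeta h\nabla h$ in \eqref{var}, with $\zeta\in C_c^\infty(O)$. This gives
\be\label{tang}
\mu\nabla h=0\quad\text{in }O.
\ee
Suppose that $\mu=(\xi\otimes\xi)\,m$ in $O$, where $\xi$ is an analytic unit vector field and $m=\tr\mu$. Let $\Gamma$ be the integral curve of $\xi$ through a point of $\Sigma\cap O$. Iterating \eqref{tang}, all the functions $(\xi\cdot\nabla)^jh$ vanish on $\Sigma\cap O$. So every analytic function that vanishes on $\Sigma\cap O$ vanishes on $\Gamma$. The choice $Z=\zeta\xi^\perp$ in \eqref{var} shows that the curvature $\xi\cdot(\xi\cdot\nabla)\xi^\perp$ is such a function. Thus $\Gamma$ is a line segment.

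By \eqref{int}, this applies with $\xi=\nabla e/|\nabla e|$ wherever $\nabla e\ne0$. Condition (A2) then forces $\nabla e=0$ on $\Sigma\cap\Omega$.

Suppose that $\Sigma\cap\Omega$ is not empty. Since $e$ is analytic and not constant, there is a derivative $h$ of $e$ that vanishes on $\Sigma\cap\Omega$ and has $\nabla h\ne0$ at some point of this set. Near that point, \eqref{tang} shows that $\mu$ has the form above with $\xi=\nabla^\perp h/|\nabla h|$. Then $\Gamma$ is a segment on which $\nabla e=0$. This again contradicts (A2).

\medskip
\noindent\textbf{Step 4.}\quad The measure vanishes on $\p\Omega$.

Now $\Sigma\subset\p\Omega$. Take $Z=h\nabla h$ in \eqref{var}, where $h$ is smooth and equals the distance to $\p\Omega$ near the boundary. We get $\mu=(\mathbf t\otimes\mathbf t)\,m$, where $\mathbf t$ is the unit tangent. Since $\nabla e$ is normal to $\p\Omega$, the right side of \eqref{bdy} vanishes. So $m$ vanishes on $\{\nabla e\ne0\}$, which is open and dense in $\p\Omega$.

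Finally, take $Z$ equal to $\zeta\mathbf t$ on $\p\Omega$. Then \eqref{var} gives $|\int\zeta'\,dm|\lesssim\|\zeta\|_{L^\infty}$, where the prime is the arclength derivative. So $m$ has a density of bounded variation. This density vanishes on a dense open set and is continuous outside a countable set, so $m=0$. This contradicts Step 2.
\end{proof}

\begin{lemma}\label{coer}
There is $c_0>0$ such that for every large integer $T$ there are $\eta_T>0$ and $C_T$ with the following property. Let $\|u\|_{L^2(0,T;V^{r+1})}\le\eta_T$, and let $\Psi\in C([0,T];\HH^r)$ solve \eqref{lin} with $\Pi_l\Psi\equiv0$. Then, for all $\theta$,
\[
\int_0^T\la B(\theta_t)\Psi,\JJ\Psi\ra_r\,dt\ge c_0T\|\Psi(0)\|_r^2-C_T\|R\|_{L^2\HH^r}^2.
\]
\end{lemma}
\begin{proof}
Take $K$ and $c_1$ from Lemma \ref{high}, and let
\[
4c_0=\min\Big\{c_1,\ \frac\lambda2\min_{k\le K,\,k\ne l}|\gamma_{kl}|\Big\}.
\]
The operators $B\Pi_{\le K}$ and $\Pi_{\le K}B$ have finite rank. So we can fix $K'>K$ such that
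\[
\|\Pi_{>K'}B(\theta)\Pi_{\le K}\|+\|\Pi_{\le K}B(\theta)\Pi_{>K'}\|\le c_0\quad\text{for all }\theta.
\]
With $q(\Psi)=\la B(\theta_t)\Psi,\JJ\Psi\ra_r$, this gives
\be\label{split}
q(\Psi)\ge q(\Pi_{>K}\Psi)+\big[q(\Pi_{\le K'}\Psi)-q(\Pi_{>K}\Pi_{\le K'}\Psi)\big]-c_0\|\Psi\|_r^2.
\ee

Put $\alpha=\|\Psi(0)\|_r$ and $\mathcal E=\alpha\|u\|_{L^2V^{r+1}}+\|R\|_{L^2\HH^r}$. By \eqref{prodT} and \eqref{ens}, the following hold on $[0,T]$.
\begin{itemize}
\item $\Pi_{\le K'}\Psi(t)=e^{tL}\Pi_{\le K'}\Psi(0)+O_T(\mathcal E)$.
\item $\Pi_{>K}\Psi$ solves \eqref{lin} with a source that is $O_T(\mathcal E)$ in $L^2\HH^r$.
\item The $\HH^r$ norms of $\Psi$ and of $\Pi_{>K}\Psi$ change by $O_T(\mathcal E)$.
\end{itemize}
Integrate \eqref{split}. For the first term on the right, use Lemma \ref{high} on each unit interval. For the bracket, use \eqref{Bmean}, with $T$ so large that the error in the mean is at most $c_0\alpha^2$. We obtain
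\[
\int_0^Tq(\Psi)\,dt\ge(4c_0-2c_0)T\alpha^2-C_T(\alpha\mathcal E+\mathcal E^2).
\]
The claim follows from Young's inequality when $\eta_T$ is small.
\end{proof}

\subsection{The nonlinear estimate}

For a solution of \eqref{sys}, put $\Psi=(1-\Pi_l)\Phi$ and
\[
I=\|\Pi_{>l}\Phi\|_r^2-\|\Pi_{<l}\Phi\|_r^2+\|u\|_r^2=\la\Psi,\JJ\Psi\ra_r+\|u\|_r^2 .
\]

\begin{lemma}\label{step}
There are $T,\eta,C>0$ with the following property. Let $\Pi_l\Phi(0)=aY(\theta)$, $\alpha=\|\Psi(0)\|_r$, $\beta=\|u(0)\|_r$ and $D=\beta+a\alpha$. Suppose that $0<a\le\eta$ and $\alpha+\beta\le\eta a$. Then the solution exists on $[0,T]$,
\be\label{st1}
I(T)\le I(0)-\tfrac18D^2,
\ee
and on this interval
\be\label{st2}
\|u\|_r+a\|\Psi\|_r\le CD,\qquad\|\Pi_l\Phi(t)-aY(\theta_t)\|_r\le CD^2/a.
\ee
\end{lemma}
\begin{proof}
We choose the integer $T$ large and then $\eta$ small. In this proof $C$ and $\lesssim$ do not depend on $T$. Note that $D\le\eta a$. By \eqref{tame}, the solution exists on $[0,T]$, with $\|u\|_r+\|\Phi\|_r+\|u\|_{L^2V^{r+1}}\lesssim a$.

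\medskip
\noindent\textbf{Step 1.}\quad Rough bounds.

Since $\la u\cdot\nabla e,e\ra=0$,
\be\label{low}
(\p_t-L)\Pi_l\Phi=-\Pi_l(u\cdot\nabla\Psi),
\ee
and $\Psi$ solves \eqref{lin} with
\[
R=-u\cdot\nabla\Pi_l\Phi+\Pi_l(u\cdot\nabla\Psi),\qquad\|R\|_r\lesssim a\|u\|_{r+1}.
\]
Since $\FF(e,e)=0$, we also have $\|\FF(\phi,\phi)\|_{r-1}\lesssim a\|\Psi\|_r$.

Let $\bar\alpha=\sup_{[0,T]}\|\Psi\|_r$ and $\bar\beta=\sup_{[0,T]}[u]_r$. Then \eqref{stokes} and \eqref{ens} give $\bar\beta\lesssim\beta+a\bar\alpha+a\bar\beta$ and $\bar\alpha\le\alpha+CTa\bar\beta$. Hence
\be\label{rough}
\bar\beta+a\bar\alpha\lesssim D,\qquad\bar\alpha\le\alpha+C_TaD\le2\eta a .
\ee
By \eqref{low},
\[
\|\Pi_l\Phi(t)-aY(\theta_t)\|_r\le C_T\bar\alpha\bar\beta\le C_TD^2/a\le C_T\eta D.
\]
This proves \eqref{st2}. For large $T$, \eqref{stokes} also gives
\be\label{uT}
\|u(T)\|_r\le\tfrac14\beta+Ca\alpha+C_T\eta D.
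\ee

\medskip
\noindent\textbf{Step 2.}\quad The normal form.

Let $v=u-aW(\theta_t)\Psi$. By \eqref{W},
\[
\p_tv+\nu Av=-\PP(u\cdot\nabla u)+\FF(\psi,\psi)+2\FF(\Pi_l\phi-a\cos\theta_t\,e,\psi)+aW(\theta_t)(1-\Pi_l)(u\cdot\nabla\Phi).
\]
Each term on the right is at most $C_T\eta D$ in $V^{r-1}$. For the first three this follows from Step 1 and \eqref{prodF}. For the last one, use \eqref{prodT} and the bound $W:\HH^0\to V^{1/2}\subset V^{r-1}$. Since $\|v(0)\|_r\lesssim D$, the estimate \eqref{stokes} yields
\be\label{v}
\int_0^T\|v\|_{r+1}\,dt\le CD+C_T\eta D\lesssim D.
\ee

\medskip
\noindent\textbf{Step 3.}\quad The decrease of $I$.

The operator $1-\JJ$ has finite rank, so \eqref{ens} and \eqref{prodT} give
\[
\frac d{dt}\la\Psi,\JJ\Psi\ra_r=-2\la u\cdot\nabla\Pi_l\Phi,\JJ\Psi\ra_r+O(\|u\|_{r+1}\bar\alpha^2).
\]
Insert
\[
u\cdot\nabla\Pi_l\Phi=a^2B(\theta_t)\Psi+a\,v\cdot\nabla Y(\theta_t)+u\cdot\nabla(\Pi_l\Phi-aY(\theta_t))
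\]
and integrate. By Lemma \ref{coer}, the first term contributes at most $-2c_0Ta^2\alpha^2+C_Ta^4D^2$. By \eqref{v} and \eqref{rough}, the second contributes at most $Ca\alpha D+C_Ta^2D^2$. The remaining terms contribute at most $C_T\eta D^2$. Together with \eqref{uT}, this gives
\[
I(T)-I(0)\le-(2c_0T-C)a^2\alpha^2-\tfrac12\beta^2+C_T\eta D^2.
\]
Fix $T$ with $2c_0T-C\ge\frac12$, and then take $\eta$ small. This proves \eqref{st1}.
\end{proof}

\begin{lemma}\label{dich}
There are $\delta,c,C>0$ with the following property. Let $\Pi_l\Phi(0)=a_0Y(\theta_0)$ with $0<a_0\le\delta$, and let $\|\Psi(0)\|_r+\|u(0)\|_r\le\delta a_0$. Then one of the following holds.
\begin{itemize}
\item[(a)] The solution is global, $I(0)\ge0$, and $\|u\|_r+\|\Phi\|_r\le Ca_0$ for all $t$. For some $a\in[a_0/2,2a_0]$ and some $\theta$,
\[
\|u(t)\|_r+\|\Phi(t)-aY(\theta_t)\|_r\le Ce^{-ca_0^2t}.
\]
\item[(b)] There is $t_*$ such that the solution exists on $[0,t_*]$, satisfies $\|u\|_r+\|\Phi\|_r\le Ca_0$ there, and has $\|\Pi_{<l}\Phi(t_*)\|_r\ge\delta a_0$.
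\end{itemize}
\end{lemma}
\begin{proof}
Let $a_j,\alpha_j,\beta_j,D_j,I_j$ be the quantities of Lemma \ref{step} at time $jT$. Suppose that this lemma has been applied $j$ times, with amplitudes in $[a_0/2,2a_0]$. If $\|\Pi_{<l}\Phi(jT)\|_r\ge\delta a_0$, we are in case (b). Otherwise
\[
-\delta^2a_0^2\le I_j\le I_0\le\delta^2a_0^2 .
\]
It follows that $\alpha_j^2+\beta_j^2\le3\delta^2a_0^2$. By \eqref{st1}, $\sum_{i<j}D_i^2\le16\delta^2a_0^2$, and then $|a_j-a_0|\le C\delta^2a_0$ by \eqref{st2}. For small $\delta$, Lemma \ref{step} applies once more.

Suppose that (b) never occurs. Then $\sum_jD_j^2<\infty$. Since $|I_j|\le4D_j^2/a_0^2$, the sequence $I_j$ decreases to zero, so it is nonnegative. Now \eqref{st1} gives
\[
I_{j+1}\le(1-a_0^2/32)I_j,\qquad D_j^2\le8I_j.
\]
By \eqref{st2}, $u$ and $\Psi$ decay exponentially, and $e^{-tL}\Pi_l\Phi(t)$ converges exponentially. This is (a).
\end{proof}

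\subsection{Proof of Theorems \ref{main} and \ref{select}}\

\medskip
\noindent\textbf{Step 1.}\quad The induction.

Assume $(\mathbf H_{m-1})$, and suppose that $(\mathbf H_m)$ fails for some $r,s,M$. Then for each $n$ there is a counterexample with $C=n$, and $\eps_n\le1/n$. Let $s'=(r+s)/2$, and apply Lemma \ref{approach} with the indices $s'<s$. It gives a subsequence, an index $l\le m$ and $b>0$. Let $\delta_l$ be the constant $\delta$ of Lemma \ref{dich} at the level $s'$. Use Lemma \ref{approach} with $\delta=\delta_lb/\omega_l$. For large $n$, Lemma \ref{dich} then applies at time $t_n$, with $b\eps_n/\omega_l\le a_0\le C_M\eps_n$.

In case (a), the conclusion of $(\mathbf H_m)$ holds with a constant independent of $n$. In case (b), we have $l\ge2$. At the exit time the solution satisfies \eqref{Hm} with $m-1$ in place of $m$, with $s'$ in place of $s$, and with a constant $M'$ independent of $n$. Then $(\mathbf H_{m-1})$, with the indices $r<s'$, gives the same conclusion. In both cases the regularity at the level $s$ persists by Lemma \ref{lwp}. This is a contradiction for large $n$, so $(\mathbf H_m)$ holds for every $m$.

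\medskip
\noindent\textbf{Step 2.}\quad Large initial velocity.

Let the data satisfy \eqref{data}. As long as $t\le\eps^{-1}$ and $\|\Phi\|_s\le\eps^{3/4}$, Lemma \ref{NS} gives $[u]_s(t)\le C_M(e^{-ct}+\eps^{3/2})$. Hence $\int_0^t\|u\|_{s+1}\le C_M$. By \eqref{ens} and \eqref{en0},
\[
\|\Phi(t)\|_s\le C_M\eps,\qquad\|\Phi(t)\|_0\ge\eps/C_M .
\]
For small $\eps$, the solution therefore exists up to $t=\eps^{-1}$, and $\|u\|_s\le\eps$ at that time. Since $\|\Pi_{>m}\Phi\|_0\le\omega_{m+1}^{-s}\|\Phi\|_s$, condition \eqref{Hm} holds at that time for some $m$ and $M'$ that depend only on $M$. Theorem \ref{main} now follows from $(\mathbf H_m)$.

\medskip
\noindent\textbf{Step 3.}\quad Selection of the limit.

Theorem \ref{select}(i) is $(\mathbf H_1)$. For (ii), take $u_0=0$ and $\Phi_0=aY_l(0)+\sigma Y_1(0)$, with $\sigma>0$ arbitrarily small. Then $I(0)<0$, so Lemma \ref{dich} at the level $s$ gives case (b), with constants independent of $a$ and $\sigma$. For small $a$, the statement $(\mathbf H_{l-1})$ applies at time $t_*$ with $\eps=a$. This completes the proof.\qed

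\end{document}
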